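\documentclass[11pt,twoside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{a4}
\usepackage{enumerate}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\oo}{\infty}
\newcommand{\aeff}{a^{\mathrm{eff}}}
\newcommand{\Lpot}{L^2_{\mathrm{pot}}(\Om)}
\newcommand{\Lsol}{L^2_{\mathrm{sol}}(\Om)}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\theoremstyle{remark}
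\newtheorem{rem}{Remark}[subsection]

\title{A short proof of the stochastic homogenization\\ of the Landau-Lifshitz-Gilbert equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
F. Alouges, A. de Bouard, B. Merlet and L. Nicolas~\cite{ABMN} used stochastic two-scale convergence to homogenize weak solutions of the Landau-Lifshitz-Gilbert equation with a stationary ergodic exchange matrix. We give a short and self-contained proof of their theorem, including the energy inequality. No two-scale limit is needed: the spin currents have a curl which is bounded in $L^1$, and two integrations by parts identify the limit equation.
\end{abstract}

\section{Introduction}

In a composite ferromagnet, such as a spring magnet, several materials are mixed at a very fine scale and in a disordered way. One would like to describe such a mixture as a single effective material. When the energy is reduced to its exchange term, the magnetization $u(t,x)\in\S^2$ of a sample that occupies a bounded domain $\D\subset\R^3$ evolves according to the Landau-Lifshitz-Gilbert equation
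\begin{equation}\label{LLG}
\left\{
\begin{aligned}
&\partial_t u=u\times\dv(A\nabla u)-\lambda\,u\times\big(u\times\dv(A\nabla u)\big)\quad\text{in }Q_T=(0,T)\times\D,\\
&u(0,\cdot)=u_0 .
\end{aligned}
\right.
\end{equation}
The number $\lambda>0$ is the damping constant, $A(x)$ is the exchange matrix, and $u_0\in H^1(\D,\S^2)$. Global weak solutions exist, but they need not be unique~\cite{AS,Visintin}. A random mixture at scale $\eps$ corresponds to $A=a_\eps$, where $a_\eps(x)=a(T_{x/\eps}\om)$ is a stationary ergodic field.

Alouges, de Bouard, Merlet and Nicolas~\cite{ABMN} proved that, as $\eps\to0$, weak solutions $u^\eps$ converge along a subsequence to a weak solution of~\eqref{LLG} with $A=\aeff$, the effective matrix of the linear theory~\cite{Kozlov79,PV}. The static problem is treated in~\cite{ADF} for periodic media and in~\cite{DDI} for random ones. For periodic media and regular solutions, rates of convergence are given in~\cite{CLS,LR}. For weak solutions in a random medium, the proof of~\cite{ABMN} is the only one we know. It develops the stochastic two-scale convergence of Zhikov and Piatnitski~\cite{ZP}, with two compactness theorems, a weak-strong product rule and a Sobolev space on a compact probability space. The cell problem is then recovered separately in the directions tangent and normal to the sphere.

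The purpose of this paper is to prove the same result (Theorem~\ref{main}) without these steps. We take as unknowns the three spin currents $J^\eps_k=\big((\partial_ju^\eps\times u^\eps)_k\big)_{1\le j\le3}$. The equation bounds $\dv(a_\eps J_k^\eps)$ in $L^2$. The field $\curl J_k^\eps$ is quadratic in $\nabla u^\eps$, so it is bounded in $L^1$. On the other hand, each column of $a-\aeff$ has the form
\[
\curl_\om V-a\,D_\om v+r,
\]
where the potentials $v$ and $V$ are \emph{bounded} and $r$ is as small as we wish in $L^2(\Om)$. We multiply by $J^\eps_k$ and integrate by parts. The first two terms contribute $O(\eps)$, hence $(a_\eps-\aeff)J^\eps_k$ tends weakly to $0$, and this gives the homogenized equation. The same decomposition gives the energy inequality. The only results that we quote are the ergodic theorem and textbook facts, such as the Lax-Milgram and Rellich theorems. In particular, linear homogenization is not assumed.

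The ingredients are classical. Passing to weak limits in the conservation law satisfied by the currents goes back to Chen~\cite{Chen} and Shatah~\cite{Shatah}, and it is also done in~\cite{ABMN,AS}. The div-curl structure of these currents is well known for harmonic maps~\cite{Helein}. Oscillating test functions are due to Murat and Tartar~\cite{MT}. Approximate correctors with bounded potentials come from almost periodic homogenization~\cite{Kozlov78}; for them and for the Weyl decomposition of random fields, see~\cite[Chapter~7]{JKO}. Bounds in $L^1$ have been used in $H$-convergence and in div-curl lemmas, for instance in~\cite{BBM,CDM}. Our contribution is the observation that these ideas, applied to the currents, reduce the theorem of~\cite{ABMN} to one elementary linear statement.

Section~2 fixes the assumptions and builds the decomposition of $a-\aeff$. Section~3 applies it, first to linear div-curl systems and then to the Landau-Lifshitz-Gilbert equation.

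\section{Approximate correctors}

\subsection{The probabilistic framework}\label{framework}

Let $(T_x)_{x\in\R^3}$ be a group action of $\R^3$ on a probability space $(\Om,\mathcal F,\mu)$, and let $a:\Om\to\R^{3\times3}$ be measurable. Our standing assumptions are the following.
\begin{enumerate}[(H1)]
\item Stationarity: $(x,\om)\mapsto T_x\om$ is measurable and each $T_x$ preserves $\mu$.
\item Ergodicity: an event that is invariant under all the $T_x$ has probability $0$ or $1$.
\item Ellipticity: $a$ is symmetric and $c_1\Id\le a\le c_2\Id$ for some constants $c_1,c_2>0$.
\end{enumerate}
For a function $g$ on $\Om$ and a given $\om$, we write $g_\eps(x)=g(T_{x/\eps}\om)$.

\begin{thm}[Ergodic theorem, see {\cite[Section~7.1]{JKO}}]\label{ergodic}
Let $g$ be a bounded measurable function on $\Om$. For $\mu$-almost every $\om$,
\begin{equation}\label{MV}
\lim_{\eps\to0}\int_{\R^3}g_\eps\,\varphi\,dx=\E(g)\int_{\R^3}\varphi\,dx\qquad\text{for all }\varphi\in L^1(\R^3).
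\end{equation}
\end{thm}

For $\rho\in C_c^\oo(\R^3)$ we set $(\rho*g)(\om)=\int\rho(y)\,g(T_{-y}\om)\,dy$. Along each trajectory $x\mapsto T_x\om$, this is the usual convolution.

Assumptions (H1)--(H3) suffice for almost sure homogenization. In~\cite{ABMN}, the space $\Om$ also carries a topology, and the result is stated on an explicit set of full measure. To recover this form too, we use the following terms.

\begin{definition}\label{compact}
We speak of the \emph{compact case} when $\Om$ is a compact metric space, $\mu$ is a Borel measure, $a$ is continuous, and $\rho*g\in C(\Om)$ for all $\rho\in C_c^\oo(\R^3)$ and $g\in C(\Om)$. A point $\om$ is then a \emph{typical trajectory} if~\eqref{MV} holds for all $g\in C(\Om)$.
\end{definition}

The condition on $\rho*g$ is automatic when the action is continuous. It is implicit in~\cite{ABMN}; see Remark~\ref{remcompact}.

Let $\A$ be $C(\Om)$ in the compact case, and the set of all bounded measurable functions otherwise. Either way, $\A$ is an algebra which is dense in $L^2(\Om)$, contains the entries of $a$ and $a^{-1}$, and is stable under $g\mapsto\rho*g$.

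Let $\A^\oo$ be the algebra of those $v\in\A$ such that $x\mapsto v(T_x\om)$ is smooth for every $\om$, and all its derivatives at $x=0$ belong to $\A$ as functions of $\om$. The first derivatives are denoted by $D_iv$, and the associated gradient, divergence and curl by $D_\om$, $\dv_\om$ and $\curl_\om$. If $g\in\A$, then $\rho*g\in\A^\oo$ and $D_i(\rho*g)=(\partial_i\rho)*g$. For $v\in\A^\oo$ we have
\begin{equation}\label{rules}
(D_iv)_\eps=\eps\,\partial_i(v_\eps)\qquad\text{and}\qquad\E(D_iv)=0 .
\end{equation}
The first identity is the chain rule. The second follows by differentiating the constant function $x\mapsto\E(v\circ T_x)$.

\begin{definition}
The space $\Lpot$ is the closure of $\{D_\om v:v\in\A^\oo\}$ in $L^2(\Om,\R^3)$, and $\Lsol$ is its orthogonal complement.
\end{definition}

\subsection{Construction of the approximate correctors}

We need one classical fact about solenoidal fields, which we prove directly.

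\begin{lem}\label{weyl}
If $\sigma\in\Lsol$, there are $V_n\in(\A^\oo)^3$ such that $\curl_\om V_n\to\sigma-\E(\sigma)$ in $L^2(\Om,\R^3)$.
\end{lem}

\begin{proof}
Let $\rho\in C_c^\oo(\R^3)$ be radial with integral $1$, and let $\rho^s=s^{-3}\rho(\cdot/s)$. For $g\in\A^3$,
\begin{equation}\label{limits}
\rho^s*g\xrightarrow[s\to0]{}g\qquad\text{and}\qquad\rho^s*g\xrightarrow[s\to\oo]{}\E(g)\qquad\text{in }L^2(\Om,\R^3).
\end{equation}
Both limits follow by dominated convergence. For the first, stationarity gives $\E|\rho^s*g-g|^2=\E\int_{(0,1)^3}|\rho^s*g_1-g_1|^2\,dx$, where $g_1(x)=g(T_x\om)$. For the second, we write $\rho^s*g=\int\rho\,g_{1/s}\,dx$ and use Theorem~\ref{ergodic}.

The function $\rho^{1/n}-\rho^n$ is radial, compactly supported and of zero integral, so its Newtonian potential vanishes outside a ball. Thus $\rho^{1/n}-\rho^n=\Delta k_n$ with $k_n\in C^\oo_c(\R^3)$, and
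\[
\rho^{1/n}*g-\rho^n*g=D_\om\dv_\om(k_n*g)-\curl_\om\curl_\om(k_n*g).
\]
By~\eqref{limits}, $g-\E(g)$ is therefore an $L^2$ limit of fields $D_\om v+\curl_\om V$ with $v\in\A^\oo$ and $V\in(\A^\oo)^3$. By density of $\A$, so is $\sigma-\E(\sigma)$.

Now $D_\om v$ is orthogonal to $\sigma$ by assumption. By~\eqref{rules}, it is also orthogonal to the constants and to $\curl_\om V$, since $D_\om v\cdot\curl_\om V=\dv_\om(v\curl_\om V)$. Dropping the term $D_\om v$ can thus only improve the approximation.
\end{proof}

\begin{definition}
For $j=1,2,3$, the Lax-Milgram theorem provides a unique $\eta_j\in\Lpot$ such that $a(e_j+\eta_j)\in\Lsol$. Let $\eta$ be the matrix with columns $\eta_j$, and let $B=a(\Id+\eta)$. The \emph{effective matrix} is $\aeff=\E(B)$.
\end{definition}

The columns of $\eta$ are orthogonal to those of $B$ in $L^2(\Om,\R^3)$, so
\begin{equation}\label{aeff}
\E(B^{\top}a^{-1}B)=\E\big((\Id+\eta)^{\top}B\big)=\aeff .
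\end{equation}
In particular, $\aeff$ is symmetric.

By the definition of $\Lpot$, there are matrices $G_n\to\eta$ in $L^2(\Om)$ whose columns have the form $D_\om v$, with $v\in\A^\oo$. By Lemma~\ref{weyl}, there are matrices $R_n\to B-\aeff$ in $L^2(\Om)$ whose columns have the form $\curl_\om V$, with $V\in(\A^\oo)^3$. We fix these two sequences and define matrices $r_n$ and $M_n$, with entries in $\A$, by
\begin{equation}\label{decomp}
a-\aeff=R_n-aG_n+r_n,\qquad M_n=(\aeff+R_n)^{\top}a^{-1}(\aeff+R_n).
\end{equation}
Since $a(\Id+G_n)$ and $\aeff+R_n$ both tend to $B$ in $L^2(\Om)$, we get, using~\eqref{aeff},
\begin{equation}\label{small}
\E(|r_n|^2)\to0\qquad\text{and}\qquad\E(M_n)\to\aeff .
\end{equation}

\begin{definition}
We denote by $\Om_0$ the set of those $\om$ for which~\eqref{MV} holds whenever $g$ is one of the functions $|r_n|^2$ or an entry of one of the $M_n$.
\end{definition}

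These are countably many elements of $\A$. Hence $\Om_0$ has full measure and, in the compact case, it contains every typical trajectory.

\section{Applications of the approximate correctors}

Throughout this section $\om\in\Om_0$ is fixed, $\D$ is a bounded domain of $\R^3$, $T>0$, and $\eps$ tends to $0$ along a sequence. The operators $\nabla$, $\dv$ and $\curl$ act on the variable $x$, in the sense of distributions on $Q_T$.

\subsection{Linear div-curl systems}

\begin{prop}\label{linear}
Let $F^\eps\rightharpoonup F$ weakly in $L^2(Q_T,\R^3)$, with $\curl F^\eps$ bounded in $L^1(Q_T,\R^3)$.
\begin{enumerate}[(i)]
\item We have $\displaystyle\liminf_{\eps\to0}\int_{Q_T}a_\eps F^\eps\cdot F^\eps\ge\int_{Q_T}\aeff F\cdot F$.
\item If moreover $\dv(a_\eps F^\eps)$ is bounded in $L^1(Q_T)$, then $a_\eps F^\eps\rightharpoonup\aeff F$ weakly in $L^2(Q_T,\R^3)$.
\end{enumerate}
\end{prop}

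\begin{proof}
All integrals are over $Q_T$. Fix $n$ and $\Phi\in C_c^\oo(Q_T,\R^3)$.

(i) For $\varphi\in C_c^\oo(Q_T)$ and $V\in(\A^\oo)^3$, \eqref{rules} and an integration by parts give
\[
\int\varphi\,F^\eps\cdot(\curl_\om V)_\eps=\eps\int V_\eps\cdot\curl(\varphi F^\eps)=O(\eps),
\]
because $V$ is bounded and $\curl(\varphi F^\eps)$ is bounded in $L^1$. We take for $\varphi$ the components of $\Phi$ and sum over the columns of $R_n$. This yields
\begin{equation}\label{ibp1}
\int F^\eps\cdot(R_n)_\eps\Phi\xrightarrow[\eps\to0]{}0 .
\end{equation}
Next, we integrate the inequality $a_\eps p\cdot p\ge2\,p\cdot q-a_\eps^{-1}q\cdot q$ with $p=F^\eps$ and $q=(\aeff+R_n)_\eps\Phi$. Here $a_\eps^{-1}q\cdot q=(M_n)_\eps\Phi\cdot\Phi$. By~\eqref{ibp1}, and since $\om\in\Om_0$,
\[
\liminf_{\eps\to0}\int a_\eps F^\eps\cdot F^\eps\ge2\int F\cdot\aeff\Phi-\int\E(M_n)\Phi\cdot\Phi .
\]
We obtain (i) by letting $n\to\oo$, using~\eqref{small}, and then $\Phi\to F$ in $L^2$.

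(ii) For $\varphi\in C_c^\oo(Q_T)$ and $v\in\A^\oo$, we now also have
\[
\int\varphi\,a_\eps F^\eps\cdot(D_\om v)_\eps=-\eps\int v_\eps\dv(\varphi\,a_\eps F^\eps)=O(\eps),
\]
and therefore
\begin{equation}\label{ibp2}
\int a_\eps F^\eps\cdot(G_n)_\eps\Phi\xrightarrow[\eps\to0]{}0 .
\end{equation}
As $a$ and $\aeff$ are symmetric, \eqref{decomp} gives
\[
\int(a_\eps-\aeff)F^\eps\cdot\Phi=\int F^\eps\cdot(R_n)_\eps\Phi-\int a_\eps F^\eps\cdot(G_n)_\eps\Phi+\int F^\eps\cdot(r_n)_\eps\Phi .
\]
The first two terms on the right tend to $0$ by~\eqref{ibp1} and~\eqref{ibp2}. For the third, we use the Cauchy-Schwarz inequality and~\eqref{MV} with $g=|r_n|^2$. We find
\[
\limsup_{\eps\to0}\left|\int(a_\eps-\aeff)F^\eps\cdot\Phi\right|\le\E(|r_n|^2)^{1/2}\,\|\Phi\|_{L^2}\,\sup_\eps\|F^\eps\|_{L^2}.
\]
The left-hand side does not depend on $n$, so it vanishes by~\eqref{small}. Since $a_\eps F^\eps$ is bounded in $L^2$ and $\aeff F^\eps\rightharpoonup\aeff F$, this proves (ii).
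\end{proof}

\subsection{The Landau-Lifshitz-Gilbert equation}

We use the notion of weak solution of~\cite{ABMN}, which comes from~\cite{AS}. The constant $K$ below is arbitrary; the choice made in~\cite{ABMN} is $K=c_2\int_\D|\nabla u_0|^2$.

\begin{definition}
Let $\lambda>0$ and $u_0\in H^1(\D,\S^2)$. A \emph{weak solution} of~\eqref{LLG} with energy bound $K$ is a map $u$ such that:
\begin{enumerate}[(D1)]
\item $u\in H^1(Q_T,\S^2)$;
\item for all $\phi\in C_c^\oo(Q_T,\R^3)$,
\[
\int_{Q_T}(\partial_tu+\lambda\,u\times\partial_tu)\cdot\phi=(1+\lambda^2)\sum_{i,j=1}^3\int_{Q_T}A_{ij}\,(\partial_ju\times u)\cdot\partial_i\phi\,;
\]
\item the trace of $u$ at $t=0$ is $u_0$;
\item for all $t\in(0,T)$,
\[
\frac12\sum_{k=1}^3\int_\D A\nabla u_k(t)\cdot\nabla u_k(t)+\frac{\lambda}{1+\lambda^2}\int_0^t\!\int_\D|\partial_tu|^2\le K .
\]
\end{enumerate}
\end{definition}

For $u\in H^1(Q_T,\S^2)$ and a cyclic permutation $(k,l,m)$ of $(1,2,3)$, the $k$-th \emph{current} of $u$ is the vector field
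\[
J_k(u)=\big((\partial_ju\times u)_k\big)_{1\le j\le3}=u_m\nabla u_l-u_l\nabla u_m .
\]
In terms of the currents, (D2) reads
\begin{equation}\label{divJ}
-(1+\lambda^2)\dv\big(AJ_k(u)\big)=(\partial_tu+\lambda\,u\times\partial_tu)_k,\qquad k=1,2,3.
\end{equation}
The identity $\curl(f\nabla g)=\nabla f\times\nabla g$ extends by local mollification to $f,g\in H^1(Q_T)$. Hence
\begin{equation}\label{curlJ}
\curl J_k(u)=2\,\nabla u_m\times\nabla u_l .
\end{equation}

We can now prove the main theorem of~\cite{ABMN}.

\begin{thm}\label{main}
Assume \emph{(H1)--(H3)}. The following holds for every $\om\in\Om_0$, hence almost surely and, in the compact case, for every typical trajectory.

Let $(u^\eps)_{\eps>0}$ be weak solutions of~\eqref{LLG} with $A=a_\eps$ and with an energy bound $K$ independent of $\eps$. Then every sequence $\eps\to0$ has a subsequence along which $u^\eps$ converges weakly in $H^1(Q_T,\R^3)$ to a weak solution $\bar u$ of~\eqref{LLG} with $A=\aeff$ and with the same energy bound $K$.
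\end{thm}

\begin{proof}
\emph{Compactness.} By (D1), (D4) and (H3), the family $(u^\eps)$ is bounded in $H^1(Q_T,\R^3)$. Along a subsequence, it converges to some $\bar u$ weakly in $H^1$ and, by the Rellich theorem applied locally, almost everywhere. Thus $\bar u$ satisfies (D1). Since $|u^\eps|=1$, dominated convergence gives $\psi u^\eps\to\psi\bar u$ in $L^2$ for every $\psi\in L^2(Q_T)$. It follows that
\[
J_k(u^\eps)\rightharpoonup J_k(\bar u)\quad\text{and}\quad u^\eps\times\partial_tu^\eps\rightharpoonup\bar u\times\partial_t\bar u\quad\text{weakly in }L^2(Q_T,\R^3).
\]

\emph{The equation.} By~\eqref{curlJ}, $\curl J_k(u^\eps)$ is bounded in $L^1$. By~\eqref{divJ}, $\dv(a_\eps J_k(u^\eps))$ is bounded in $L^2$, hence in $L^1$. Proposition~\ref{linear}(ii) gives
\[
a_\eps J_k(u^\eps)\rightharpoonup\aeff J_k(\bar u)\quad\text{weakly in }L^2(Q_T,\R^3).
\]
Every term of~\eqref{divJ} now passes to the limit, and $\bar u$ satisfies (D2) with $A=\aeff$.

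\emph{Initial condition and energy.} For each $t\in[0,T]$, the trace $u\mapsto u(t)$ is a bounded linear map from $H^1(Q_T)$ to $L^2(\D)$. So $u^\eps(t)\rightharpoonup\bar u(t)$ weakly in $L^2(\D,\R^3)$, and the case $t=0$ is (D3). For $t\in(0,T)$, (D4) bounds $u^\eps(t)$ in $H^1(\D,\R^3)$, so the convergence also holds weakly in this space. We apply Proposition~\ref{linear}(i) to the curl-free fields $\nabla u_k^\eps(t)$, regarded as fields on $Q_T$ that are constant in time. This gives
\[
\int_\D\aeff\nabla\bar u_k(t)\cdot\nabla\bar u_k(t)\le\liminf_{\eps\to0}\int_\D a_\eps\nabla u^\eps_k(t)\cdot\nabla u_k^\eps(t),\qquad k=1,2,3.
\]
The dissipation term in (D4) is weakly lower semicontinuous on $H^1(Q_T,\R^3)$. Therefore $\bar u$ satisfies (D4) with $A=\aeff$ and the same $K$.
\end{proof}

\begin{rem}
The first two steps use only (D1), (D2) and a bound in $H^1(Q_T)$. Applied to maps that do not depend on time, they prove the other nonlinear result of~\cite{ABMN}: a weak $H^1$ limit of weakly harmonic maps into $\S^2$ for the matrices $a_\eps$ is weakly harmonic for $\aeff$. Note also that the fluxes $a_\eps J_k(u^\eps)$ converge weakly in $L^2$ on the whole of $Q_T$. So if the $u^\eps$ satisfy the Neumann condition, in the sense that (D2) holds for all $\phi\in H^1(Q_T,\R^3)$, then so does $\bar u$.
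\end{rem}

\begin{rem}\label{remcompact}
Let us compare the compact case with the setting of~\cite{ABMN}. There, $\Lpot$ is defined with the space $C^1(\Om)$ of continuous functions having continuous derivatives $D_iv$, in place of $\A^\oo$. This gives the same space, and so the same matrix $\aeff$. Indeed $\A^\oo\subset C^1(\Om)$, and for $v\in C^1(\Om)$ we have $D_\om(\rho^s*v)=\rho^s*D_\om v\to D_\om v$ as $s\to0$, by~\eqref{limits}.

The continuity of $\rho*g$ is not listed among the hypotheses of~\cite{ABMN}, but it is used there to prove that $C^1(\Om)$ is dense in $L^2(\Om)$ (Section~2.3 of the arXiv version). Our almost sure statement does not need it. A statement about \emph{every} typical trajectory does need some such condition. For example, let $\Om=(\R/\Z)\times(\R\cup\{\oo\})$, let $\mu$ be the Lebesgue measure on $(\R/\Z)\times\{\oo\}$, let $a(y,s)=(2+\cos2\pi y)\Id$, and set
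\[
T_x(y,\oo)=(y+x_1,\oo),\qquad T_x(y,s)=(y+x_2,s+x_1)\quad\text{for }s\in\R .
\]
All the other assumptions hold, the translations act continuously on $L^1(\Om)$, and~\eqref{MV} holds for all $\om$ and all $g\in C(\Om)$. Yet $a_\eps$ is a laminate in the direction $e_1$ if $s=\oo$, and in the direction $e_2$ otherwise. The two homogenized matrices, $\diag(\sqrt3,2,2)$ and $\diag(2,\sqrt3,2)$, are different.
\end{rem}

\section*{Conclusion}

Written for the spin currents, the Landau-Lifshitz-Gilbert equation is a linear div-curl system whose right-hand sides are bounded in $L^1$. This weak bound is enough because it is paired with bounded potentials and multiplied by $\eps$. Randomness enters only through the decomposition~\eqref{decomp} and the ergodic theorem, so the almost sure result requires no topology on the probability space. Like the proof of~\cite{ABMN}, the argument is qualitative and gives no rate of convergence.

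\end{document}
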